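# Complete Abstractions for Fair Planning in Bounded Nondeterministic Situation Calculus Action Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

We study planning in first-order nondeterministic domains whose environment is fair to each of infinitely many objects. The domains are bounded action theories in the nondeterministic situation calculus. Their usual finite abstractions give wrong answers under fairness. We define an effective sequence of propositional abstractions, in the $d$-th of which the agent relies on only $d$ instances of the fairness assumption at a time. Our main theorem is that this sequence is complete. For every temporal goal and every universally quantified fairness assumption, the agent has a plan if and only if she has one in some abstraction of the sequence. Hence, whenever a plan exists, a finite controller exists and can be synthesized. We also show that no computable bound on $d$ is possible: plan existence is $\Sigma^0_1$-complete, even for an achievement goal and one fairness constraint with one variable. Finally, planning for achievement goals under state-action fairness is decidable, and EXPTIME-complete for fluents of fixed arity, while one fixed temporally extended goal makes it undecidable.

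## 1 Introduction

An agent that handles parts, orders or messages can meet any number of objects over time, so its state space is infinite. Planners and synthesis tools work on finite state spaces. *Abstraction* connects the two: one solves a finite problem and refines the solution.

Banihashemi, De Giacomo and Lespérance [2023] (BDL23), building on their deterministic account [2017], gave a theory of abstraction for the nondeterministic situation calculus of De Giacomo and Lespérance [2021] (DL21). Given a high-level theory, a low-level theory and a suitable refinement mapping, they show that high-level strong plans refine to low-level strong plans. They name fairness and the automatic construction of abstractions as problems for further study.

Without fairness, abstractions can be constructed for the *bounded* theories of De Giacomo, Lespérance and Patrizi [2016] (DLP16). In these theories each situation involves boundedly many objects, although a run may involve infinitely many. Identifying isomorphic states gives a finite bisimilar system.

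However, many tasks can only be accomplished by retrying, and then one must assume that the environment is fair [Cimatti et al., 2003; D'Ippolito et al., 2018]. In a first-order domain this assumption is quantified: *every* part that is tried infinitely often is eventually fitted. It refers to objects that leave the state and return much later, which is the information that the finite system discards. First-order linear temporal logic with such quantification is undecidable over bounded theories [Calvanese et al., 2018], and its known decidable fragment requires objects to persist in the state [Calvanese et al., 2022]. It is thus unclear whether a solvable fair problem has any finite abstraction that solves it, or even a computable plan.

In this paper, we show that it always has both. We let the agent point at $d$ tuples of objects, her *witnesses*, which she may change at any time. She may count on fairness only for a witness that she eventually stops changing. For each $d$ this gives a propositional abstraction in the sense of (BDL23), all of whose plans refine to correct plans. We prove that every solvable problem is solved by one of these abstractions (Theorem 8). The proof rests on a compactness theorem for infinite games with symmetries (Theorem 7).

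We then determine the status of plan existence for the standard forms of fairness.

| Assumption | Goal | Plan existence |
|---|---|---|
| any universal fairness assumption | temporal | recursively enumerable (Th. 8) |
| weak fairness | temporal | decidable (Prop. 12) |
| strong fairness, one variable | achievement | $\Sigma^0_1$-complete (Th. 10) |
| state-action fairness | achievement | decidable (Th. 13) |
| state-action fairness | temporal | $\Sigma^0_1$-complete (Th. 10) |
| any universal temporal assumption | temporal | not recursively enumerable (Prop. 9) |

All proofs are in the appendix.

## 2 Preliminaries

**Nondeterministic Basic Action Theories (NDBATs).** In (DL21) the agent chooses an *agent action* $A(\vec x)$, the environment chooses a *reaction* $e$, and the *system action* $A(\vec x,e)$ occurs. An NDBAT $\mathcal D$ has first-order initial state axioms, and precondition and successor state axioms for system actions. An agent action is possible exactly when some reaction to it is.

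As in (BDL23), there are finitely many fluents and action types, no non-fluent predicates, and no functions except constants. The objects, which include the reactions, form a countably infinite set $\mathcal N$ of standard names. We assume that there are finitely many initial state axioms and that some agent action is always possible.

A *state* is an interpretation of the fluents over $\mathcal N$. It is *initial* if it satisfies the initial state axioms. We consider only states reachable from initial ones. A *step* is a triple $(q,a,e)$ of a state, a ground agent action, and a reaction that is possible there. It determines a successor state. A *run* is an infinite sequence of consecutive steps from an initial state. A *strategy* selects a possible agent action, given the initial state and the steps so far.

**Bounded Theories.** Fix a finite nonempty set $C\subset\mathcal N$ containing the names used in the domain axioms and in the formulas under discussion. We call $\mathcal D$ *$b$-bounded* if the true atoms of each state mention at most $b$ objects outside $C$. Up to the value of the bound, this is the notion of (DLP16). Algorithms receive $b$ with $\mathcal D$.

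Let $\mathbb G$ be the group of permutations of $\mathcal N$ that fix every name in $C$. For finite $S\subset\mathcal N$, let $\mathbb G_S$ be the subgroup that also fixes every member of $S$. Unless we say otherwise, *orbit* means $\mathbb G$-orbit. We use three standard facts.

- **(S1)** $\mathbb G$ preserves initial states, steps, successors and the truth of first-order formulas. Each $\mathbb G_S$ has finitely many orbits of steps, because a step mentions boundedly many objects.
- **(S2)** The successor of $(q,a,e)$ mentions only objects from $q$, $a$, $e$ and $C$. Otherwise, by (S1), it would mention infinitely many.
- **(S3)** Each orbit $O$ of states, state-action pairs or steps is defined by a first-order formula $\chi_O$, which describes a representative up to renaming. The orbits can be computed by forward search. Indeed, when evaluating a formula, quantifiers need only range over the objects mentioned and one further object per variable.

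**Abstraction.** In (BDL23), a *refinement mapping* $m=\langle m_a,m_s,m_f\rangle$ sends high-level agent actions and system actions to situation-determined low-level ConGolog programs. It sends high-level fluents to low-level formulas. It is *proper* if the executions of $m_a(A(\vec x))$ are those of $m_s(A(\vec x,e))$ for some $e$.

An *$m$-bisimulation* relates situations that agree on the high-level fluents under $m_f$. It matches each executable high-level system action with an execution of its program, and conversely. An abstraction is *sound and complete* if every model of either theory is $m$-bisimilar to a model of the other.

**Goals and Fairness.** A *step formula* is a first-order formula over situation-suppressed fluents, equality, and atoms $Occ(A(\vec t,t'))$, which say that the system action of the step is $A(\vec t,t')$. We use linear temporal logic (LTL), with operators $\bigcirc,\mathcal U,\Diamond,\Box$, over step formulas.

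A *goal* $\Gamma$ is an LTL formula over closed step formulas. An *achievement goal* has the form $\Diamond Goal$, where $Goal$ does not mention $Occ$. Call a set $L$ of infinite words *prefix-independent* if $uw\in L\Leftrightarrow w\in L$ for all finite $u$ and infinite $w$.

**Definition 1 (Fairness Assumption).** A *fairness assumption* is a formula $\Phi=\forall\vec x.\varphi(\vec x)$, where $\varphi$ is obtained by substituting step formulas for the atoms of a propositional LTL formula with a prefix-independent set of models. We write $k$ for the length of $\vec x$.

Prefix-independence is Sistla's [1994] criterion for a fairness property. Definition 1 is closed under conjunction and includes the following.

- *Weak fairness:* $\forall\vec x.\bigwedge_j\Box\Diamond\theta_j(\vec x)$.
- *Strong fairness:* $\forall\vec x.(\Box\Diamond\alpha(\vec x)\supset\Box\Diamond\beta(\vec x))$.
- First-order versions of the *conditional fairness* of Rodriguez et al. [2021]: $\forall\vec x.(\Box\Diamond\alpha\wedge\Diamond\Box\neg\gamma\supset\Box\Diamond\beta)$.
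- *State-action fairness* [Aminof et al., 2020]: if a pair $(q,a)$ occurs infinitely often, so does every step $(q,a,e)$.

To express the last one, take a representative of each orbit of steps and replace its objects outside $C$ by variables. Let $\alpha$ say that the variables are distinct and outside $C$, and that the state and agent action are those of the representative. Let $\beta$ also specify the reaction. Then conjoin the resulting strong fairness constraints.

**Definition 2 (Plan).** A strategy is a *plan for $\Gamma$ under $\Phi$* if every run that follows it and satisfies $\Phi$ also satisfies $\Gamma$.

Strategies see the initial state, so a plan exists exactly when one exists in every model of $\mathcal D$.

**Example.** In $\mathcal D^{tire}$ the agent must mount a tire. If $mount(x)$ fails, the environment takes $x$ and hands her a tire of its choice. She can also $fetch$ a tire of her own choice. With $C=\{Ok\}$, the axioms are:

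$$
\begin{aligned}
&Poss(mount(x,e),s)\equiv Has(x,s)\\
&Poss(fetch(x,e),s)\equiv x\neq Ok\wedge e=Ok\\
&Done(do(a,s))\equiv\exists x.\,a=mount(x,Ok)\vee Done(s)\\
&Has(y,do(a,s))\equiv a=fetch(y,Ok)\vee a=mount(y,Ok)\vee(y\ne Ok\wedge\exists x.\,a=mount(x,y))
\end{aligned}
$$

Initially $Done$ is false and $Has$ holds of exactly one object, which is not $Ok$. The goal is $\Diamond Done$ and the assumption is

$$\forall x.\,\big(\Box\Diamond\exists e.Occ(mount(x,e))\supset\Box\Diamond Occ(mount(x,Ok))\big).$$

Up to isomorphism there are two states, and "keep mounting" is a strong cyclic plan for the two-state system. It also works with any finite supply of tires. Yet it fails in $\mathcal D^{tire}$, because a run in which every attempt yields a new tire is fair.

Without $fetch$ there is no plan. With it there is one: remember a tire and fetch it back after each failure. So solvability depends on an action that has no effect in the two-state system. The same holds under state-action fairness.

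## 3 Abstraction in Fair Domains

The example suggests that an abstraction must track some objects that are absent from the state. We first add fluents that record them.

**Definition 3 (Witness Extension).** The theory $\mathcal D^d_l$ is obtained from $\mathcal D$ as follows. Each agent action receives $d$ further $k$-tuples of parameters $\vec z_1,\dots,\vec z_d$, which affect neither its precondition nor the old fluents. There are new $k$-ary fluents $Wit_1,\dots,Wit_d$. After an action, $Wit_j$ holds of $\vec z_j$ alone. Initially it holds of one fixed tuple from $C^k$.

This theory is $(b+dk)$-bounded, and its runs are runs of $\mathcal D$ annotated by the agent. Formulas about $\mathcal D$ ignore the annotations.

Let $Keep_j$ be the closed step formula saying that the parameter $\vec z_j$ of the current action satisfies $Wit_j$. Let $\varphi^j$ be $\varphi$ with each step formula $\theta(\vec x)$ replaced by $\exists\vec x.(Wit_j(\vec x)\wedge\theta(\vec x))$. Define

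$$\Phi_d\ \doteq\ \bigwedge_{j=1}^d\big(\Diamond\Box Keep_j\supset\varphi^j\big).$$

Suppose the $j$-th witness eventually has the constant value $\vec o$. By prefix-independence, $\varphi^j$ then holds iff $\varphi(\vec o)$ does. Hence $\Phi$ implies $\Phi_d$ on every run. Unlike $\Phi$, the formula $\Phi_d$ does not quantify across situations.

Let $U$, $O$ and $T$ range over the orbits of states, possible state-action pairs, and steps of $\mathcal D^d_l$. Write $src(O)$ for the orbit of the states in $O$, $out(O)$ for the set of orbits of steps extending pairs in $O$, and $tgt(T)$ for the orbit of the successors of steps in $T$.

**Definition 4 (Witness Abstraction).** The NDBAT $\mathcal D^d_h$ has propositional fluents $In_U$, parameterless agent actions $a_O$, and distinct reaction names $r_T$. Its axioms are:

$$
\begin{aligned}
Poss_{ag}(a_O,s)&\doteq In_{src(O)}(s)\\
Poss(a_O(r),s)&\equiv In_{src(O)}(s)\wedge\textstyle\bigvee_{T\in out(O)}r=r_T\\
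In_U(do(a,s))&\equiv\textstyle\bigvee_{O,\ T\in out(O),\ tgt(T)=U}\ a=a_O(r_T)
\end{aligned}
$$

Initially exactly one $In_U$ holds, and $U$ is an orbit of initial states. With $A$ the action type of $O$, the mapping $m^d$ is:

$$
\begin{aligned}
m^d_f(In_U)&=\chi_U\\
m^d_a(a_O)&=\pi\vec y.\,\chi_O(\vec y)?;A(\vec y)\\
m^d_s(a_O(r))&=\pi\vec y,e.\,\big(\textstyle\bigvee_{T\in out(O)}r=r_T\wedge\chi_T(\vec y,e)\big)?;A(\vec y,e)
\end{aligned}
$$

Here $\pi$ is the ConGolog choice of arguments and $?$ is a test. By (S3), $\mathcal D_h^d$ and $m^d$ are computable.

**Proposition 5.** *The mapping $m^d$ is proper, and $\mathcal D_h^d$ is a sound and complete abstraction of $\mathcal D_l^d$ relative to it.*

A closed step formula has the same truth value throughout an orbit $T$. At the high level we read it as the disjunction of the corresponding atoms $Occ(a_O(r_T))$. Thus $\Gamma$ and $\Phi_d$ become propositional LTL formulas. We call planning for $\Gamma$ under $\Phi_d$ in $\mathcal D_h^d$ the *$d$-th abstract problem*.

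**Theorem 6.** *The $d$-th abstract problem has a plan iff $\mathcal D_l^d$ has a plan for $\Gamma$ under $\Phi_d$. Every refinement of an abstract plan through $m^d_a$ yields a plan for $\Gamma$ under $\Phi$ in $\mathcal D$, with the witnesses kept in the agent's memory.*

The abstract problem is a finite game with an $\omega$-regular winning condition. Such games are decidable, and the winner has a computable finite-state strategy [Büchi and Landweber, 1969]. Refining this strategy gives a *register controller*: a finite-state program that stores a fixed number of objects, and chooses its actions and control states by first-order tests.

**Example Cont.** For $d=1$, the abstract state records whether the tire in hand is the witness. The agent makes her first tire the witness and never changes it. She mounts when she holds the witness and fetches it otherwise. Under $\Phi_1$ this achieves $Done$.

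## 4 Results about Completeness

The assumption $\Phi_d$ is much weaker than $\Phi$. A plan under $\Phi$ may use the whole history and may rely on more and more instances of fairness as time passes. We now show that this never helps.

A *game graph* is a directed graph in which every vertex has a successor and is owned by the agent or the environment. A *play* is an infinite path, in which the owner of each vertex chooses the next. Suppose that a set $\Omega_i$ of plays is given for each $i\in I=\mathcal N^k$.

A *$d$-witness strategy* is an agent strategy that also outputs $d$ members of $I$ after each finite path. It is *winning* if, in every play that follows it, one of the $d$ outputs eventually has a constant value $i$ such that the play is in $\Omega_i$.

**Theorem 7.** *Let a group $\mathbb G$ of permutations of $\mathcal N$ act on a game graph $G$, preserving edges and owners, so that each $\mathbb G_S$ with $S$ finite has finitely many orbits of vertices. Let $L\subseteq\Sigma^\omega$ be prefix-independent and $\omega$-regular. For $i\in I$, let $\ell_i:G\to\Sigma$ be vertex labelings with $\ell_{gi}(gv)=\ell_i(v)$ for all $g\in\mathbb G$. Let $\Omega_i$ be the set of plays that $\ell_i$ maps into $L$.*

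*Then there is a $d$ such that, from every vertex where the agent can force $\bigcup_{i}\Omega_i$, she has a winning $d$-witness strategy.*

If no number of witnesses suffices, we restrict the environment's moves so that one way of satisfying one $\Omega_i$ is excluded, and still no number of witnesses suffices. Each restriction singles out only finitely many objects, so there remain finitely many orbits and the argument can be repeated. Imposing one more restriction at each move defeats any given strategy. Our main result follows.

**Theorem 8 (Completeness).** *Let $\mathcal D$ be a bounded NDBAT, $\Gamma$ a goal and $\Phi$ a fairness assumption. The following are equivalent.*

1. *$\mathcal D$ has a plan for $\Gamma$ under $\Phi$.*
2. *For some $d$, the $d$-th abstract problem has a plan.*
3. *Some register controller is a plan for $\Gamma$ under $\Phi$ in $\mathcal D$.*

*Hence plan existence is recursively enumerable. Solving the abstract problems for $d=1,2,\dots$ produces a correct controller whenever any plan exists.*

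The restriction to fairness properties is needed. Without it, no effective method is sound and complete.

**Proposition 9.** *If prefix-independence is dropped from Definition 1, plan existence is $\Pi^0_1$-hard for 2-bounded NDBATs, and so is not recursively enumerable.*

## 5 Results about Decidability

**The Number of Witnesses.** One might expect the number of witnesses to be bounded in terms of the sizes of $\mathcal D$, $\Gamma$ and $\Phi$. No computable bound exists, even for the assumption

$$\Phi_{retry}\ \doteq\ \forall x.\,\big(\Box\Diamond\exists e.Occ(try(x,e))\supset\Box\Diamond Occ(try(x,Ok))\big).$$

**Theorem 10.** *For 4-bounded NDBATs with a single initial state, plan existence is $\Sigma^0_1$-complete in each of the following cases:*

- *(a) the goal is $\Diamond Done$ and the assumption is $\Phi_{retry}$;*
- *(b) the goal is a certain fixed LTL formula and the assumption is state-action fairness.*

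In the proof, the agent simulates a counter machine, using objects as numbers. The state cannot remember which object stands for which number. Fairness keeps her consistent all the same. If she uses one numbering throughout, an environment that keeps challenging her is unfair. If the machine does not halt, the environment can obstruct her forever and remain fair.

**Corollary 11.** *No computable function of $(\mathcal D,b,\Gamma,\Phi)$ bounds the least $d$ in Theorem 8. More generally, no algorithm turns every bounded fair planning problem into a propositional one with the same answer.*

**Weak Fairness.** Here the first abstraction is already exact.

**Proposition 12.** *If $\Phi$ is a weak fairness assumption, Theorem 8 holds with $d=1$. Plan existence is then decidable.*

**Planning for Achievement Goals.** Planning for $\Diamond Goal$ under state-action fairness is the first-order version of strong cyclic planning. Despite Theorem 10(b), it is decidable.

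We use the following *marking game*. A position is a pair $(q,w)$, where $w$ lists some objects of $q$ outside $C$. These are objects introduced by the environment, oldest first. Play starts with $w$ empty, and the agent wins as soon as $q$ satisfies $Goal$. Otherwise a round is played:

1. The agent chooses a possible action $a$.
2. The environment *concedes* or *insists*.
3. If it concedes, the agent chooses the reaction $e$. If it insists, it chooses $e$ itself, and may append $e$ to $w$ provided that $e$ does not occur in $q$, $a$ or $C$.
4. The state becomes the successor of $(q,a,e)$. Objects absent from it are deleted from the list.

With $w$ the list at the start of the round, the *priority* of the round is the least of:

- $2b+1$;
- $2|w|$, if the environment insisted;
- $2j-1$, for each $j$ such that the $j$-th entry of $w$ was deleted.

The agent wins an infinite play if the least priority occurring infinitely often is even.

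**Theorem 13.** *A $b$-bounded NDBAT has a plan for $\Diamond Goal$ under state-action fairness iff the agent wins the marking game from every initial state. This is decidable. It is EXPTIME-complete when $b$ is given in unary and the arity of fluents is fixed.*

**Example Cont.** Without $fetch$, the environment always insists and appends a new tire. From the second round on, the first entry of the list is deleted in each round, so the priority is 1. With $fetch$, the agent can empty the list before each attempt to mount. The environment must then insist with priority 0 or concede the goal.

## 6 Discussion

The closest earlier work is on bounded theories. (DLP16) and Calvanese et al. [2018; 2022] obtain finite abstractions for the first-order $\mu$-calculus and for LTL with persistent objects. By Corollary 11, no computable construction of that kind covers fair planning. Luo et al. [2020] obtain abstractions of deterministic theories for a given mapping.

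Aminof et al. [2020] and Rodriguez et al. [2021] treat fairness in finite domains. Bonet et al. [2017] and De Giacomo et al. [2025] add trajectory constraints to abstractions so that abstract plans carry over. In our setting the abstraction, the mapping and the constraint are all generated, and the method is complete.

Synthesis over infinite data domains is undecidable for many specification languages [Figueira et al., 2020; Exibard et al., 2021; Lasota et al., 2026]. A common response is to fix the number of registers of the controller in advance. Theorem 10 shows that fairness alone causes undecidability, and Theorem 8 shows that register controllers nevertheless lose no solutions.

Several ideas in our proofs come from elsewhere.

- Our witnesses resemble the prophecy witnesses of Padon et al. [2018] for liveness verification. Ours are chosen and revised by the agent during play.
- The proof of Theorem 7 follows the nested restrictions in Davis's [1964] determinacy proof for $G_{\delta\sigma}$ games. It uses decompositions familiar from Rabin and Muller games [Klarlund, 1994; Zielonka, 1998]. What we add is that each stage has finitely many orbits, which yields a finite number of witnesses.
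- Rabin conditions were used to enforce a consistent truth assignment by Emerson and Jutla [1988], and a consistent ordering by Casares et al. [2024], both in finite games. Theorem 10 builds on these ideas.
- The choice between conceding and insisting adapts a construction of Chatterjee et al. [2003] for stochastic games.

Our results do not cover unbounded theories, partial observability, stochastic fairness, or goals that quantify across situations. Theorem 7 holds for any group with the stated finiteness property, such as the automorphisms of a dense order, so domains with ordered data are a natural next case.

## A Proofs

### A.1 Witness Abstractions

**Proof of Proposition 5.** Applying a permutation to a representative gives:

(†) If $q\in src(O)$, then $(q,a)\in O$ for some $a$. If $(q,a)\in O$ and $T\in out(O)$, then $(q,a,e)\in T$ for some $e$.

Each program of $m^d$ performs one action and leaves the empty program, so it is situation-determined. The executions of $m_a^d(a_O)$ are the steps whose state-action pair is in $O$. Those of $m_s^d(a_O(r))$ are the steps in $T$ if $r=r_T$ with $T\in out(O)$, and there are none for other $r$. So $m^d$ is proper.

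Relate executable situations $s_h$ and $s_l$ when the state of $s_l$ lies in the unique $U$ with $In_U(s_h)$. Related situations agree on the high-level fluents. If $a_O(r_T)$ is possible in $s_h$, then by (†) some step in $T$ is possible in $s_l$. Conversely, if $m^d_s(a_O(r_T))$ has an execution in $s_l$, then $U=src(O)$ and $T\in out(O)$, so $a_O(r_T)$ is possible in $s_h$. In both cases the successors are related through $tgt(T)$.

By the initial state axiom of $\mathcal D^d_h$, each model of either theory has a counterpart with a related initial situation. ∎

**Proof of Theorem 6.** Replacing each step by its orbit turns a low-level run into a high-level run, with the same truth values for $\Gamma$ and $\Phi_d$.

Given an abstract plan, the low-level agent applies it to the orbits of the history and executes the prescribed $a_O$ in any way. This is possible by (†). Each resulting run maps to a run of the abstract plan, so it satisfies $\Phi_d\supset\Gamma$. Since $\Phi$ implies $\Phi_d$, it also satisfies $\Phi\supset\Gamma$.

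Conversely, given a low-level plan $f$ under $\Phi_d$, the high-level agent maintains a run of $f$, starting from any state in the initial orbit. She performs $a_O$, where $O$ is the orbit of the current state and the action of $f$. On reaction $r_T$ she extends the run by a step in $T$, using (†). The maintained run satisfies $\Phi_d\supset\Gamma$, and hence so does the high-level run. ∎

### A.2 Finitely Many Witnesses Suffice

We assume the hypotheses of Theorem 7. Each $\Omega_i$ is prefix-independent, and $g\Omega_i=\Omega_{gi}$.

**Lemma 14.** *There are a finite set $Q$, a function $\delta:Q\times\Sigma\to Q$ and a set $F\subseteq Q$ such that a word is in $L$ iff the $\delta$-run on some suffix of it, from some state, visits $F$ infinitely often.*

**Proof.** Take a deterministic Rabin automaton for $L$ with all states reachable. A run is accepting if, for some pair $(B_j,F_j)$, it visits $B_j$ finitely often and $F_j$ infinitely often. Form the disjoint union of one copy of the automaton per pair. In copy $j$, make the states of $B_j$ absorbing and put $F_j\setminus B_j$ into $F$.

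A word of $L$ has a suffix as required: start after the last visit to $B_j$. Conversely, suppose the run on a suffix $w'$ from $p$ in copy $j$ visits $F$ infinitely often. Then it avoids $B_j$. So $uw'\in L$ for any $u$ that leads to $p$ in the original automaton. By prefix-independence, the whole word is in $L$. ∎

**Boards.** A *board* is a game graph $H$ whose vertices lie in $G\times M$ for some finite set $M$, such that:

- projection to $G$ preserves owners and maps edges to edges;
- the vertices and edges of $H$ are invariant under $\mathbb G_S$ for some finite $S$, where the group acts on the first component.

Labels, and membership of plays in $\Omega_i$, are inherited through the projection. We regard $G$ as a board. A board has finitely many $\mathbb G_S$-orbits of vertices, and so finitely many $\mathbb G_S$-invariant sets of vertices.

Let $Win_d(H)$ be the set of vertices from which the agent has a winning $d$-witness strategy in $H$, and let $Win(H)=\bigcup_dWin_d(H)$. Applying $g\in\mathbb G_S$ to the moves and outputs of a winning strategy gives a winning strategy. So the sets $Win_d(H)$ form an increasing chain of $\mathbb G_S$-invariant sets, and

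$$Win(H)=Win_d(H)\quad\text{for some }d.\tag{1}$$

Call $H$ *barren* if $Win(H)=\emptyset$.

A set $X$ of vertices is a *trap* for a player if that player's vertices in $X$ have all their successors in $X$, and the other vertices in $X$ have at least one. If a trap is invariant under some $\mathbb G_S$, the induced graph $H|X$ is a board. All traps below are invariant.

A player's *attractor* of an invariant set is obtained by repeatedly adding that player's vertices with some successor already included, and the opponent's vertices with all successors included. The stages are invariant, so the process stops after finitely many. The *rank* of a vertex is the stage at which it enters. The complement of the attractor is a trap for that player.

**Lemma 15.** *Let $H$ be a board.*

1. *$X=H\setminus Win(H)$ is a trap for the agent, and $H|X$ is barren.*
2. *If $H$ is barren and $X$ is a trap for the environment, then $H|X$ is barren.*
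3. *A play that follows a winning witness strategy stays in $Win(H)$.*

**Proof.** For the first claim, an agent vertex with a successor in $Win(H)$ is in $Win(H)$, by prefix-independence. So is an environment vertex with all successors in $Win(H)$, because by (1) a single $d$ serves for all of them. Thus $X$ is a trap for the agent.

Suppose she has a winning witness strategy in $H|X$ from $v$. In $H$ she can follow it until the environment leaves $X$, and then switch to a strategy given by (1). This wins with the larger of the two numbers of witnesses, contradicting $v\in X$.

For the second claim, the environment cannot leave $X$, so a winning strategy in $H|X$ also wins in $H$. For the third, what remains of a winning strategy after a finite path is winning, by prefix-independence. ∎

For a board $H$ and $i\in I$, let $H\otimes i$ have vertices $H\times Q$ and an edge $(h,p)\to(h',\delta(p,\ell_i(h)))$ for each edge $h\to h'$. It is a board, invariant under $\mathbb G_{S'}$, where $S'$ adds the objects of $i$ to $S$. Call $(h,p)$ *accepting* if $p\in F$. By Lemma 14, a play that visits accepting vertices infinitely often is in $\Omega_i$.

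**Lemma 16.** *Let $H$ be barren and $i\in I$. By deleting only edges that leave environment vertices, one can turn $H\otimes i$ into a barren board $(H\otimes i)^*$ in which every play visits accepting vertices finitely often.*

**Proof.** Let $J=H\otimes i$. Its plays from $(h,p)$ correspond bijectively to those of $H$ from $h$, so $J$ is barren. All sets constructed below are $\mathbb G_{S'}$-invariant.

*Decomposition.* Put $X_1=J$. Given a nonempty trap $X_n$ for the environment in $J$, define:

- $A_n$, the agent's attractor of the accepting vertices in $J|X_n$;
- $Y_n=X_n\setminus A_n$;
- $Z_n=Y_n\setminus Win(J|Y_n)$;
- $E_n$, the environment's attractor of $Z_n$ in $J|X_n$;
- $X_{n+1}=X_n\setminus E_n$.

Then $X_{n+1}$ is again a trap for the environment in $J$. The set $Y_n$ is a trap for the agent in $J|X_n$. By Lemma 15.1, so is $Z_n$, and $J|Z_n$ is barren. No vertex of $Z_n$ is accepting.

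We claim that $Z_n\neq\emptyset$. Otherwise, by (1), $Y_n=Win_d(J|Y_n)$ for some $d$. The agent then wins everywhere in $J|X_n$ with $d+1$ witnesses, as follows. She keeps one witness at $i$. In $A_n$ she forces a visit to an accepting vertex, where any move within $X_n$ will do. Whenever the play starts in or enters $Y_n$, she begins a winning strategy for $J|Y_n$ with the other $d$ witnesses, and follows it while the play stays in $Y_n$.

A play that visits $A_n$ infinitely often is in $\Omega_i$. Any other play has a suffix that follows a winning strategy in $J|Y_n$. So this strategy is winning, which contradicts Lemma 15.2 and proves the claim.

Each $E_n$ thus contains at least one orbit. So finitely many sets $E_1,\dots,E_r$ partition $J$. The *height* of $v\in E_n$ is the pair of $n$ and the rank of $v$ in $E_n$, ordered lexicographically. The vertices of rank 0 in $E_n$ are those of $Z_n$.

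*Deleting edges.* An environment vertex in $Z_n$ keeps all its edges into $Z_n$ and no others. One in $E_n\setminus Z_n$ keeps exactly its edges to vertices of $E_n$ of smaller rank. Every vertex keeps a successor, so the result $J^*$ is a board. Also $J^*$ and $J$ have the same edges within each $Z_n$.

Every edge of $J^*$ either lowers the height or stays within some $Z_n$. For environment vertices this holds by construction. An edge from an agent vertex of $E_n$ that leaves $X_n$ enters some $E_{n'}$ with $n'<n$. One that stays in $X_n$ lowers the rank or, if it starts in $Z_n$, stays in $Z_n$.

Hence every play of $J^*$ eventually stays in one $Z_n$, and visits accepting vertices finitely often.

*Barrenness.* Suppose $Win(J^*)\neq\emptyset$, and take a member $v$ of least height. By Lemma 15.3, no play following a winning strategy from $v$ lowers the height. So $v$ lies in some $Z_n$ and all these plays stay there. The strategy then wins in $J|Z_n$, which is barren. This is a contradiction. ∎

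**Proof of Theorem 7.** By (1), it suffices to show that if $v_0\notin Win(G)$, then every agent strategy $f$ from $v_0$ admits a play outside $\bigcup_i\Omega_i$.

Call a board *open* if, at each of its agent vertices, every move of $G$ is the projection of an outgoing edge. List all triples in $I\times\mathbb N\times Q$ as $(i_n,t_n,p_n)_{n\ge0}$, with repetitions allowed and $t_n\le n$. Define

$$H_0=G|(G\setminus Win(G)),\qquad H_{n+1}=(H_n\otimes i_n)^*.$$

By Lemmas 15.1 and 16, all these boards are barren and open. The vertex set of $H_{n+1}$ is all of $H_n\times Q$, and dropping the last component maps its edges to edges of $H_n$.

We build a play $v_0v_1\cdots$ of $G$, together with vertices $h_n\in H_n$ that project to $v_n$. Start with $h_0=v_0$. At stage $n$, let $p$ be the state that $\delta$ reaches from $p_n$ on the word $\ell_{i_n}(v_{t_n})\cdots\ell_{i_n}(v_{n-1})$. Put $h_n'=(h_n,p)\in H_{n+1}$, and choose a successor $h_{n+1}$ of $h_n'$ in $H_{n+1}$.

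If $v_n$ belongs to the agent, choose a successor that projects to the move of $f$. One exists because $H_{n+1}$ is open. Otherwise choose any successor. Let $v_{n+1}$ be its projection. The resulting play follows $f$.

Fix $n$. The projections of $h'_n,h'_{n+1},\dots$ to $H_{n+1}$ form a play of $H_{n+1}$. Their last components continue the $\delta$-run from $p_n$ on the $\ell_{i_n}$-labels of $v_{t_n}v_{t_n+1}\cdots$. By Lemma 16, that run visits $F$ finitely often. All triples are listed, so by Lemma 14 the play is in no $\Omega_i$. ∎

**Proof of Theorem 8.** Theorem 6 and the remarks after it give (2)⇒(3), and (3)⇒(1) is immediate.

Assume (1). Take a deterministic Rabin automaton for $\Gamma$, which reads the truth values of the step formulas of $\Gamma$. Let $u$ range over its states, with $u_0$ initial.

The game graph $G$ has agent vertices $(q,u)$ and environment vertices $(q,u,a)$ and $(q,u,a,e)$. The agent moves from $(q,u)$ by choosing a possible $a$, and the environment then chooses a possible $e$. The only successor of $(q,u,a,e)$ consists of the next state of $\mathcal D$ and the next state of the automaton. By (S1), each $\mathbb G_S$ has finitely many orbits on $G$.

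For $\vec o\in\mathcal N^k$, let $\ell_{\vec o}$ label $(q,u,a,e)$ with $u$ and the truth values of the step formulas of $\varphi(\vec o)$ at that step. Other vertices get a blank. These labelings satisfy the condition of Theorem 7, by (S1).

Let $L$ contain the words with infinitely many non-blank letters in which, after erasing blanks, the automaton states satisfy the Rabin condition or the truth values violate the propositional formula underlying $\varphi$. This language is $\omega$-regular and prefix-independent.

A play from $(q_0,u_0)$, with $q_0$ initial, is in $\Omega_{\vec o}$ iff its run satisfies $\Gamma\vee\neg\varphi(\vec o)$. So a plan forces $\bigcup_{\vec o}\Omega_{\vec o}$. By Theorem 7 there is one $d$ for which the agent has a winning $d$-witness strategy from all these vertices.

Use this strategy in $\mathcal D_l^d$, passing its outputs at agent vertices as the extra action parameters. In each resulting run, some witness eventually has a constant value $\vec o$ such that $\Gamma\vee\neg\varphi(\vec o)$ holds. If the run satisfies $\Phi_d$, it satisfies $\varphi(\vec o)$, and hence $\Gamma$. Theorem 6 now gives (2). ∎

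### A.3 Lower Bounds

A *two-counter machine* starts with both counters at 0. An instruction increments a counter, or branches on whether a counter is 0 and decrements it if not, or halts. Halting is $\Sigma^0_1$-complete [Minsky, 1967].

Our theories keep control information in propositional fluents and objects in unary fluents. Each counter holds one object, initially the name $Zero\in C$, and a counter tests as 0 when it holds $Zero$. A halting instruction makes $Done$ true, after which only an idle action is possible. Actions have a single reaction unless we say otherwise. Each transition below tests equalities and copies objects, so it is directly expressible by precondition and successor state axioms.

**Proof of Proposition 9.** The agent has one action, which executes the next instruction. The reaction supplies the new object for the counter. It is arbitrary for a decrement, and anything but $Zero$ for an increment. Let the step formula $Link(x,y)$ say that a counter is incremented from $x$ to $y$ or decremented from $y$ to $x$. Take the goal $\Box\neg Done$ and the assumption

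$$\forall x,x',y.\,\big(\Diamond Link(x,y)\wedge\Diamond Link(x',y)\supset x=x'\big).$$

On a run satisfying it, each object has at most one $Link$-predecessor, and $Zero$ has none. By induction, a counter with true value $n$ holds an object from which $n$ predecessor steps lead to $Zero$. So all tests are correct. Some run satisfies the assumption, namely one that uses a fixed distinct object for each number. Thus a plan exists iff the machine does not halt. ∎

Below, the environment *reacts in rotation* at $(q,a)$ by using the next term of a fixed sequence in which each reaction possible at $(q,a)$ occurs infinitely often. If it does so infinitely often at $(q,a)$, state-action fairness holds for that pair.

**Proof of Theorem 10.** Membership in $\Sigma^0_1$ follows from Theorem 8. The two reductions from halting share the following part.

A *trial* simulates the machine from its initial configuration. To change a counter, the agent does $propose$ with a new object for it. For an increment from $x$ she proposes $y\notin\{x,Zero\}$. For a decrement from $y\ne Zero$ she proposes $x\neq y$. This leads to a *claim state*, where the claim $(x,y)$ means that $y$ is the successor of $x$.

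There the only action is $ask$. Its reaction is an arbitrary object $z$, which is recorded. The agent then does $go$. If $z=y$, the claim is *accepted*: the counter is updated and the trial continues. Otherwise a *dispute* takes place, and then a new trial begins. A state mentions at most four objects outside $C$.

Suppose the machine halts, with all counter values at most $n$. Fix an enumeration $o_0=Zero,o_1,\dots$ of $\mathcal N$. The *honest* agent represents $j$ by $o_j$. All her claims have the form $(o_j,o_{j+1})$ with $j<n$. If she never reaches $Done$, there are infinitely many disputes.

**(a)** In a dispute the agent selects a pair $(u,v)$ with $v\ne Zero$, read as "$u$ precedes $v$". If $z=x$, it must be $(x,y)$. Otherwise it is $(z,x)$ or $(y,z)$. One of these is allowed, since $x\ne z$. She must then do $try(u)$ followed by $try(v)$. Each has reactions $Ok$ and $Fail$. If the first gets $Ok$, then $Done$ becomes true.

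*Suppose the machine halts.* The honest agent can always select a pair in which $u$ precedes $v$ in her enumeration, and then $u\in\{o_0,\dots,o_n\}$. Consider a run that never reaches $Done$. Let $u^*$ be the earliest object that is a first component infinitely often. From some time on, no first component precedes $u^*$, so $u^*$ is no longer a second component. Thus $try(u^*)$ is done infinitely often and succeeds finitely often. The run violates $\Phi_{retry}$, so her strategy is a plan.

*Suppose the machine does not halt.* Fix any strategy. The environment keeps its own enumeration of $\mathcal N$, beginning with $Zero$, and changes it only in disputes. It answers a claim $(x,y)$ as follows:

- if $y$ immediately follows $x$, it accepts;
- if $y$ precedes $x$, it picks $z=x$;
- otherwise it picks $z$ strictly between $x$ and $y$.

In a dispute, whichever pair the agent selects, $v$ precedes $u$ in this enumeration. The environment lets $try(u)$ fail and $try(v)$ succeed. It then moves $v$ to the place immediately after $u$. This lowers the position of $u$, raises only the position of $v$, and leaves $Zero$ first.

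Within a trial, a counter with true value $j$ holds the object in position $j$. So $Done$ is never reached.

Suppose $try(o)$ succeeds finitely often. From some time on, $o$ is not a second component. Its position then never rises, and falls with each $try(o)$. So $try(o)$ is done finitely often. The run satisfies $\Phi_{retry}$, and the strategy is not a plan.

**(b)** After $ask$, the agent may now also do $undo$, which returns to the same claim state. A dispute is *positive* if $z=x$ and *negative* otherwise. It passes through five states, each with one possible agent action and with no information beyond that listed:

1. a state recording $(z,y)$, in which $Pos$ or $Neg$ holds according to the sign;
2. a *check state* recording only $(z,y)$, where there are two reactions;
3. a state $Yes$ or a state $No$, according to that reaction;
4. a single *tick state*, where there are two reactions;
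5. a state $Up$ or a state $Down$, according to that reaction.

Let $Propose$, $Undo$ and $Go$ say that an action of that type occurs. The goal is $Rule\ \mathcal U\ Good$, where

$$
\begin{aligned}
Rule&\doteq Propose\supset(\bigcirc^2Undo\wedge\bigcirc^4Go),\\
Good&\doteq Done\vee(Pos\wedge\bigcirc^2No)\vee(Neg\wedge\bigcirc^2Yes)\vee(Neg\wedge\bigcirc^4Up).
\end{aligned}
$$

So the agent must ask twice about each claim and discard the first answer.

*Suppose the machine halts.* The honest agent obeys $Rule$. Consider a run in which $Good$ never holds. Positive disputes concern the finitely many pairs $(o_j,o_{j+1})$ with $j<n$, and negative disputes never concern these pairs.

If there are infinitely many positive disputes, some check state recurs and is always followed by $Yes$. Otherwise the tick state recurs and is eventually always followed by $Down$. Either way the run is not state-action fair, so her strategy is a plan.

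*Suppose the machine does not halt.* Fix any strategy. The environment keeps a finite set $R$ of pairs, initially empty. At the first $ask$ after a proposal it reacts in rotation. At the second it answers the claim $(x,y)$ as follows:

- if $(x,y)\notin R$, it picks $z=x$ and adds $(x,y)$ to $R$;
- otherwise, if $(z,y)\in R$ for some $z\ne x$, it picks such a $z$ and removes $(z,y)$;
- otherwise it accepts.

Pairs in $R$ have distinct components, so the second case is a negative dispute. In positive disputes the environment chooses $Yes$, and alternates between $Up$ and $Down$. In negative disputes it chooses $No$ and $Down$.

The set $R$ is constant within a trial, and $Zero$ has no $R$-predecessor. By induction, a counter with true value $j$ holds an object from which $j$ steps, each to a unique $R$-predecessor, lead to $Zero$. So the simulation is correct, and $Good$ does not hold while the agent obeys $Rule$.

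If she violates $Rule$, then $Good$ is false up to and including the first proposal concerned. The goal is then false whatever follows. The environment reacts in rotation everywhere from then on, and the run is fair.

If she never violates $Rule$, we check the three kinds of state that have several reactions.

- A recurring claim state gets infinitely many reactions in rotation.
- At a check state, $Yes$ and $No$ alternate, because its pair is alternately added to and removed from $R$.
- If the tick state recurs, infinitely many disputes are positive, because each negative one shrinks $R$. So both reactions occur infinitely often.

The run is fair and violates the goal, so the strategy is not a plan. ∎

**Proof of Corollary 11.** Propositional problems are decidable. Either a computable bound or such an algorithm would therefore decide plan existence, contradicting Theorem 10. ∎

### A.4 Decidable Cases

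**Proof of Proposition 12.** Let $f$ be a plan under $\Phi=\forall\vec x.\bigwedge_j\Box\Diamond\theta_j(\vec x)$. Fix a sequence in which every $k$-tuple occurs infinitely often. In $\mathcal D_l^1$, follow $f$ and use the current term $\vec o$ of the sequence as the witness. Advance to the next term once every $\theta_j(\vec o)$ has held since the last advance.

If there are infinitely many advances, the run satisfies $\Phi$, and hence $\Gamma$. Otherwise it violates $\Phi_1$. By Theorem 6, the first abstract problem has a plan. ∎

In an infinite play of the marking game, call an entry of the list *permanent* if it is never deleted. Let $w^*$ be the list of permanent entries. From some round on, $w^*$ is a prefix of the current list.

**Lemma 17.** *The agent wins an infinite play iff the environment insists in infinitely many rounds that start with the list $w^*$.*

**Proof.** Let $c=|w^*|$. From some round on, all priorities are at least $2c$, and $2c$ occurs exactly when the environment insists with list $w^*$. If that happens infinitely often, the agent wins. Suppose it does not.

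If the list is infinitely often longer than $c$, then its entry $c+1$ is deleted infinitely often, since it is never permanent. The least recurring priority is then $2c+1$. Otherwise the environment eventually always concedes and nothing is deleted, so the priority is eventually $2b+1$. ∎

**Proof of Theorem 13.** Represent the marking game as a game graph, with intermediate vertices recording the choices made so far in a round. It is invariant under $\mathbb G$ and has finitely many orbits, which form a finite parity game.

Finite parity games are determined, and with $n$ vertices and $p$ priorities they are solvable in time $n^{O(p)}$ [Zielonka, 1998]. As in (†), each move between orbits can be matched from every vertex of the source orbit. So the winner has a strategy that prescribes only the orbit of the next vertex, and any move into that orbit will do.

*Suppose the environment wins from some initial state.* Fix an agent strategy $f$ in $\mathcal D$. Build a play in which $f$ chooses the actions and the environment follows its winning strategy, with two conventions.

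- When the environment appends $e$, it uses an object that has not yet occurred in the run. Since $e$ is outside $q$, $a$ and $C$, this does not change the orbit of the move.
- When it concedes at $(q,a)$, the reaction is chosen in rotation.

The environment wins this play, so $Goal$ is never reached. Suppose $(q,a)$ occurs infinitely often. Each object is appended at most once, and $q$ mentions finitely many objects. So at all late visits to $q$ the list is $w^*$. By Lemma 17, the environment concedes at all but finitely many of them. The run is therefore state-action fair, and $f$ is not a plan.

*Suppose the agent wins from an initial state $q_0$.* Let $r$ be the largest number of parameters of an agent action. Fix a set $P$ of $b+r+1$ objects outside $C$ that includes the objects of $q_0$ outside $C$. While acting in $\mathcal D$, the agent records a play that follows her winning strategy, with this invariant:

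(‡) The list $w$ contains exactly the objects of $q$ outside $C\cup P$.

Parity games have positional winning strategies [Zielonka, 1998], so we let her choices depend only on the current vertex. At $(q,w)$ her strategy gives an action $a$, and a reaction $e^*$ to be chosen if the environment concedes. At least $r+1$ objects of $P$ are absent from $q$. So $a$ and $e^*$ can be taken to mention only objects from $q$, $C$ and $P$. Fix such a choice for each $(q,w)$.

She performs $a$. If the actual reaction $e$ equals $e^*$, she records the round as conceded. Otherwise she records it as insisted, with $e$ appended iff $e$ is outside $q$, $C$ and $P$. This is a legal round, and by (S2) it preserves (‡).

Suppose a fair run never reaches $Goal$. The recorded play is infinite and won by the agent. Call a state *stable* if it occurs infinitely often and mentions only objects from $C$, $P$ and $w^*$. There are finitely many states over these objects. By Lemma 17 the list equals $w^*$ infinitely often, so by (‡) a stable state exists.

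At all late visits to a stable state $q$, the list is $w^*$, again by (‡). So the agent uses the same $a$ and $e^*$ at all of them. By fairness, the step $(q,a,e^*)$ occurs infinitely often. By (S2), its successor is stable.

Now take the recorded play up to a late visit to a stable state, and let the environment concede forever after. The resulting play follows the agent's strategy and stays among stable states, so it never reaches $Goal$. By Lemma 17 she loses it, a contradiction. Hence every fair run reaches $Goal$.

*Complexity.* The finite parity game is computable by (S3), which gives decidability. If $b$ is in unary and the arity of fluents is fixed, each orbit has a representative of polynomial size, and formulas can be evaluated on it in polynomial space. The game then has exponentially many vertices and at most $2b+2$ priorities. It can therefore be built and solved in exponential time.

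For propositional theories the problem is strong cyclic plan existence, which is EXPTIME-hard [Rintanen, 2004; see also Aminof et al., 2020]. ∎
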